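\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\title[Convergence groups: Compact quotients and cusps]{Convergence groups: Compact quotients, cusps and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convergence groups, hyperbolic groups, conical limit points, domains of discontinuity, geometrical finiteness}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Int}{int}

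\begin{document}

\begin{abstract}
Tukia and Ha\"issinsky asked whether a convergence group whose limit points are all conical acts cocompactly on its domain of discontinuity. Kapovich and Leeb proved this for virtually torsion-free groups when the domain has finitely many path components. We answer the question affirmatively in general.

We also treat geometrically finite actions. There the quotient of the domain of discontinuity is the union of a compact set and of finitely many disjoint embedded cusps. Applications concern groups of compact type, extension of conjugacies to the limit set, and actions in which limit points are replaced by compact sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Convergence groups were introduced by Gehring and Martin \cite{GM} in order to isolate the topological dynamics of a Kleinian group acting on the sphere at infinity. Tukia \cite{Tukia94,Tukia98} and Bowditch \cite{Bowditch98,Bowditch99} developed the theory for actions on general compact spaces. A convergence action of a group $\G$ on a compact metrizable space $Z$ divides $Z$ into the limit set $\Lambda$ and the domain of discontinuity $\Omega$, on which $\G$ acts properly discontinuously.

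The role of conical points is well understood for the action on $\Lambda$. For a non-elementary action, all limit points are conical if and only if $\G$ is word hyperbolic and $\Lambda$ is equivariantly homeomorphic to $\partial_\infty\G$ \cite{Bowditch98,Tukia98}. For a Kleinian group this condition also forces $\G\backslash\Omega$ to be compact, by the work of Beardon and Maskit \cite{BM}. The following question of Ha\"issinsky is recorded by Kapovich and Leeb \cite[Question~10.9]{KL}, who note that an equivalent one was asked by Tukia \cite{Tukia98}.

\begin{ques*}
Let a word hyperbolic group $\G$ act as a convergence group on a compact metrizable space $Z$. Let $\Lambda\subset Z$ be an invariant compact set which is equivariantly homeomorphic to $\partial_\infty\G$. Is the action on $Z\sm\Lambda$ cocompact?
\end{ques*}

For quasiconformal groups, compactness was obtained by Bonfert-Taylor and Martin \cite{BTM}. By a homological argument, Kapovich and Leeb \cite[Section~10.2]{KL} gave a positive answer under two additional hypotheses: $\G$ is virtually torsion-free, and $Z\sm\Lambda$ has finitely many path components. We remove both hypotheses, and we extend the result to actions with parabolic points. The proofs are short and use only point-set topology, together with known results about the action on the limit set.

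\subsection{Compactness}
Throughout, $Z$ is compact and metrizable. Definitions are recalled in Section~\ref{sec:conv}.

\begin{thm}[Corollary~\ref{cor:conical}]\label{thm:intro_conical}
Let $\G$ act on $Z$ as a non-elementary convergence group. If every limit point is conical, then $\G\backslash\Omega$ is compact.
\end{thm}

\begin{remarks}\label{rem:intro}
\noindent
\begin{enumerate}
\item The theorem answers the question above. Indeed, let $\G$ be non-elementary. The set $\Lambda$ in the question is closed, invariant and infinite, so it contains the limit set. It equals the limit set because the action on $\partial_\infty\G$ is minimal, and all its points are conical.

The elementary cases are classical. For finite $\G$ there is nothing to prove. If $\G$ is two-ended, then $\Lambda$ is the pair of fixed points of a loxodromic element, and this element acts cocompactly on $Z\sm\Lambda$ \cite[Section~2]{Bowditch99}.

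\item No assumption is made on $\Omega$. It may have infinitely many components, as for the complement of a Sierpi\'nski carpet in the sphere, or be totally disconnected.
\end{enumerate}
\end{remarks}

\subsection{Cusps}
The action is called \emph{geometrically finite} if every limit point is conical or bounded parabolic. Here a point $p$ is bounded parabolic if its stabilizer $\G_p$ acts properly discontinuously and cocompactly on $\Lambda\sm\{p\}$. Thus the condition involves only the action on $\Lambda$.

A \emph{cusp region} at $p$ is what remains of $Z\sm\{p\}$ after removing the $\G_p$-orbit of a sufficiently large compact set (Definition~\ref{defi:cusp}). It is an open subset of $\Omega$, possibly empty.

\begin{thm}[Theorem~\ref{thm:main}, Proposition~\ref{prop:disjoint} and Corollary~\ref{cor:criterion}]\label{thm:intro_cusps}
Let $\G$ act on $Z$ as a non-elementary geometrically finite convergence group. Let $p_1,\dots,p_r$ represent the orbits of bounded parabolic points. There are cusp regions $H_i$ at $p_i$ such that:
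\begin{enumerate}
\item the natural maps $\G_{p_i}\backslash H_i\to\G\backslash\Omega$ are open embeddings with pairwise disjoint images;
\item the complement of these images is compact.
\end{enumerate}
Moreover, $\G\backslash\Omega$ is compact if and only if every $\G_{p_i}$ acts cocompactly on $Z\sm\{p_i\}$.
\end{thm}

Here is the strategy. Following Sullivan \cite{Sullivan}, one can prove cocompactness by showing that the action expands a metric near the limit set; this is done for flag manifolds in \cite{KLP}. A convergence action comes with no such metric. We use instead the translates of finitely many pairs $K\subset U$, with $K$ compact and $U$ open, ordered by inclusion. These are a variant of Bowditch's annulus systems \cite{Bowditch98}.

A pair around a point of $\Omega$ always contains an innermost pair around that point. A pair around a conical point always contains a smaller one. Translating innermost pairs back to the finite family therefore moves every point of $\Omega$ into one compact set, and this set contains no conical point.

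\subsection{Applications}
Theorem~\ref{thm:intro_conical} shows that an action with conical limit set is determined by its restriction to $\Omega$.

\begin{thm}[Theorem~\ref{thm:extension}]
Let $\G$ act on $Z$ and on $Z'$ as a non-elementary convergence group, with all limit points conical in both cases. Every equivariant homeomorphism $\Omega\to\Omega'$ extends to an equivariant homeomorphism $Z\to Z'$.
\end{thm}

This yields a topological characterization of Schottky groups of the $3$-sphere (Corollary~\ref{cor:schottky}). We also extend the theorem of Bonfert-Taylor and Martin on groups of compact type to all non-elementary convergence groups (Corollary~\ref{cor:type}), and we prove a finiteness statement for the components of $\Omega$ (Corollary~\ref{cor:components}). Finally, Theorem~\ref{thm:families} gives a compactness criterion for actions in which the limit points are replaced by disjoint compact sets.

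\section{Convergence actions}\label{sec:conv}

This section fixes the terminology and states the results that we quote.

\subsection{Definitions}
Let $\G$ act on $Z$ by homeomorphisms. A sequence $(\g_n)$ of pairwise distinct elements \emph{collapses to $(a,b)\in Z\times Z$} if $\g_n\to a$ uniformly on compact subsets of $Z\sm\{b\}$. The case $a=b$ is allowed. The inverse sequence then collapses to $(b,a)$. The action is a \emph{convergence action} if every sequence of pairwise distinct elements has a collapsing subsequence.

The \emph{limit set} $\Lambda$ is the set of the points $a$ (equivalently $b$) arising in this way, and $\Omega=Z\sm\Lambda$. The set $\Lambda$ is closed and invariant, and $\G$ acts properly discontinuously on $\Omega$. The action is \emph{non-elementary} if $\Lambda$ has at least three points. In that case $\Lambda$ has no isolated point and $\G$ acts minimally on it. For these facts see \cite{Tukia94,Bowditch99}.

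From now on all convergence actions are non-elementary. We write $X^{(k)}$ for the space of $k$-tuples of pairwise distinct points of a space $X$.

\begin{defi}
A point $\xi\in\Lambda$ is \emph{conical} if there is a sequence $(\g_n)$ collapsing to some $(\xi,b)$ such that $\g_n^{-1}\xi$ converges to a point different from $b$.

A point $p\in\Lambda$ is \emph{bounded parabolic} if its stabilizer $\G_p$ acts properly discontinuously and cocompactly on $\Lambda\sm\{p\}$. The set of bounded parabolic points is denoted by $\Pi$.
\end{defi}

A sequence which collapses on $\Lambda$ has a subsequence which collapses on $Z$. Since $\Lambda$ has at least three points, the two pairs $(a,b)$ agree. Hence a point is conical for the action on $Z$ if and only if it is conical for the action on $\Lambda$.

\subsection{The action on the limit set}
The next two theorems concern only the action on $\Lambda$.

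\begin{thm}[Tukia \cite{Tukia98}]\label{thm:tukia}
\noindent
\begin{enumerate}
\item\label{it:notconical} A bounded parabolic point is not conical.
\item\label{it:pairs} If every point of $\Lambda$ is conical or bounded parabolic, then $\G$ acts cocompactly on $\Lambda^{(2)}$, and $\Pi$ consists of finitely many orbits.
\end{enumerate}
\end{thm}

\begin{thm}[Bowditch \cite{Bowditch98}, Tukia \cite{Tukia98}]\label{thm:bowditch}
The following are equivalent:
\begin{enumerate}
\item every point of $\Lambda$ is conical;
\item $\G$ acts cocompactly on $\Lambda^{(3)}$;
\item $\G$ is word hyperbolic and $\Lambda$ is equivariantly homeomorphic to $\partial_\infty\G$.
\end{enumerate}
\end{thm}

\subsection{Parabolic points}

\begin{lem}\label{lem:parabolic}
Let $p\in\Pi$.
\begin{enumerate}
\item\label{it:stab} If $Q\subset Z\sm\{p\}$ is compact and $O$ is a neighborhood of $p$, then $gQ\subset O$ for all but finitely many $g\in\G_p$.
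\item\label{it:orbit} If a sequence $(\g_n)$ in $\G$ collapses to $(a,b)$, then $\g_np\to a$ and $\g_n^{-1}p\to b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(g_n)$ be a sequence in $\G_p$ collapsing to $(a,b)$, and pick $x\in\Lambda\sm\{p,b\}$. Then $g_nx\to a$. Properness of the action on $\Lambda\sm\{p\}$ forces $a=p$. The same argument for the inverse sequence gives $b=p$. This proves \eqref{it:stab}.

In \eqref{it:orbit}, the convergence $\g_n^{-1}p\to b$ is clear when $p\neq a$. When $p=a$, a subsequential limit other than $b$ would make $p$ conical, contrary to Theorem~\ref{thm:tukia}.\eqref{it:notconical}. Applying this to the inverse sequence gives $\g_np\to a$.
\end{proof}

\begin{defi}\label{defi:cusp}
Let $p\in\Pi$. Choose a compact set $D\subset\Lambda\sm\{p\}$ with $\G_pD=\Lambda\sm\{p\}$, and a compact set $Q\subset Z\sm\{p\}$ with $D\subset\Int Q$. The set
\[ H=Z\sm\big(\{p\}\cup\G_pQ\big) \]
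is a \emph{cusp region} at $p$. A \emph{system of cusp regions} is a family $(H_p)_{p\in\Pi}$, with $H_p$ a cusp region at $p$, such that $H_{\g p}=\g H_p$ for all $\g\in\G$.
\end{defi}

A cusp region is $\G_p$-invariant and contained in $\Omega$. It is open by Lemma~\ref{lem:parabolic}.\eqref{it:stab}. A system is obtained by choosing a cusp region at one point of each orbit in $\Pi$ and translating.

\section{Compactness}\label{sec:compact}

We first construct a compact subset of $Z$ which meets every orbit in $\Omega$. We then examine this set near the limit points.

\subsection{Innermost cells}

\begin{defi}
A \emph{cell} is a pair $c=(K,U)$ of subsets of $Z$ such that $K$ is compact, $U$ is open, $K\subset U$, and $Z\sm U$ has at least two points.
\end{defi}

The group $\G$ acts on the set of cells. Let $\Cc_0$ be a finite set of cells, and let $\Cc=\G\cdot\Cc_0$.

\begin{lem}\label{lem:finite}
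Let $z\in\Omega$ and let $(K_0,U_0)$ be a cell. Only finitely many cells $(K,U)\in\Cc$ satisfy $z\in K$ and $U\subset U_0$.
\end{lem}

\begin{proof}
Otherwise there are a cell $(K,U)\in\Cc_0$ and pairwise distinct elements $\g_n$ with $z\in\g_nK$ and $\g_nU\subset U_0$. We may assume that $(\g_n)$ collapses to some $(a,b)$.

Since $z\notin\Lambda$ we have $z\neq a$. The points $\g_n^{-1}z\in K$ therefore converge to $b$, so that $b\in K$.

On the other hand, $Z\sm U_0$ contains a point $y\neq a$. The points $\g_n^{-1}y$ lie in the closed set $Z\sm U$ and also converge to $b$. Thus $b\notin U$, which contradicts $K\subset U$.
\end{proof}

For a cell $c=(K,U)$, define the open set
\[ N(c)=\bigcup\big\{\Int K' \mid (K',U')\in\Cc,\ U'\subsetneq U\big\}. \]
We associate with $\Cc_0$ the compact set
\begin{equation}\label{eq:C}
C=\Big(Z\sm\bigcup_{(K,U)\in\Cc_0}\Int K\Big)\ \cup\bigcup_{c=(K,U)\in\Cc_0}\big(K\sm N(c)\big).
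\end{equation}

\begin{prop}\label{prop:orbits}
Every $\G$-orbit in $\Omega$ meets $C$.
\end{prop}

\begin{proof}
Let $z\in\Omega\sm C$. Then $z\in K_0$ for some $(K_0,U_0)\in\Cc_0$. By Lemma~\ref{lem:finite}, the cells of $\Cc$ whose compact set contains $z$ and whose open set lies in $U_0$ form a finite nonempty family. Choose a member of this family whose open set is minimal for inclusion. Write it as $\g c$, with $\g\in\G$ and $c=(K,U)\in\Cc_0$.

Then $\g^{-1}z\in K$. If $\g^{-1}z$ belonged to $N(c)$, there would be a cell $(K',U')\in\Cc$ with $z\in\g K'$ and $\g U'\subsetneq\g U$, contradicting minimality. Hence $\g^{-1}z\in K\sm N(c)\subset C$.
\end{proof}

\subsection{Conical points}

\begin{defi}
The finite set $\Cc_0$ is \emph{separating} if:
\begin{enumerate}
\item the sets $\Int K$, for $(K,U)\in\Cc_0$, cover $\Lambda$;
\item for every $(x,y)\in\Lambda^{(2)}$ there is a cell $(K,U)\in\Cc$ with $x\in\Int K$ and $y\notin\overline U$.
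\end{enumerate}
\end{defi}

A separating set remains separating when finitely many cells are added to it.

\begin{lem}\label{lem:separating}
If $\G$ acts cocompactly on $\Lambda^{(2)}$, then a separating set exists.
\end{lem}

\begin{proof}
For each $(x,y)\in\Lambda^{(2)}$ choose a compact neighborhood $K$ of $x$ and an open set $U\supset K$ with $y\notin\overline U$. As $y$ is not isolated, $(K,U)$ is a cell. The open sets $\Int K\times(Z\sm\overline U)$ cover $\Lambda^{(2)}$. Finitely many of them cover a compact set which meets every orbit in $\Lambda^{(2)}$, and the corresponding cells satisfy the second condition. By compactness of $\Lambda$, adding finitely many more of these cells ensures the first.
\end{proof}

\begin{lem}\label{lem:conical}
Suppose that $\Cc_0$ is separating, and let $c=(K,U)$ be a cell. Every conical point $\xi\in K$ belongs to $N(c)$.
\end{lem}

\begin{proof}
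Let $(\g_n)$ collapse to $(\xi,b)$, with $\g_n^{-1}\xi\to x\neq b$. Both $x$ and $b$ lie in $\Lambda$, so there is a cell $(K',U')\in\Cc$ with $x\in\Int K'$ and $b\notin\overline{U'}$.

Since $\xi$ is not isolated, $U$ contains a point $u\neq\xi$, and $U\sm\{u\}$ is a neighborhood of $\xi$. For large $n$ we therefore have
\[ \g_nU'\subset U\sm\{u\}\subsetneq U \quad\text{and}\quad \xi\in\Int(\g_nK'). \qedhere \]
\end{proof}

\subsection{The complement of the cusp regions}

\begin{thm}\label{thm:main}
Suppose that the action is geometrically finite, and let $(H_p)_{p\in\Pi}$ be any system of cusp regions. Then $\G$ acts cocompactly on
\[ F=\Omega\sm\bigcup_{p\in\Pi}H_p. \]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:tukia}.\eqref{it:pairs} and Lemma~\ref{lem:separating} there is a separating set $\Cc_0$, and $\Pi$ is the union of finitely many orbits $\G p_1,\dots,\G p_r$. Let $Q_i$ be a compact set defining $H_{p_i}$. For each $i$ we add to $\Cc_0$ a cell $(K_i,U_i)$ with $Q_i\subset\Int K_i$ and $p_i\notin\overline{U_i}$. After translating, we obtain for every $p\in\Pi$ a cell $(K_p,U_p)\in\Cc$ such that
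\begin{equation}\label{eq:cuspcell}
p\notin\overline{U_p}\quad\text{and}\quad F\subset\G_p\cdot\Int K_p .
\end{equation}

Let $C$ be the set \eqref{eq:C} for this enlarged family. By Proposition~\ref{prop:orbits}, $C\cap F$ meets every orbit in $F$. The set $F\cup\Lambda=Z\sm\bigcup_pH_p$ is closed. To prove that $C\cap F$ is compact, it thus suffices to show that its closure is disjoint from $\Lambda$.

The first term in \eqref{eq:C} is closed and disjoint from $\Lambda$. So fix $c=(K,U)\in\Cc_0$ and $\xi\in\Lambda$. We need a neighborhood of $\xi$ which is disjoint from $F\cap(K\sm N(c))$. If $\xi\notin K$, take $Z\sm K$. If $\xi\in K$ is conical, take $N(c)$, which contains $\xi$ by Lemma~\ref{lem:conical}.

There remains the case $\xi=p\in K\cap\Pi$. Pick $u\in U\sm\{p\}$. By Lemma~\ref{lem:parabolic}.\eqref{it:stab} there is a finite set $S\subset\G_p$ such that $gU_p\subset U\sm\{u\}$ for all $g\in\G_p\sm S$. For these $g$ we have $g\Int K_p\subset N(c)$. The set
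\[ O=Z\sm\bigcup_{g\in S}gK_p \]
is an open neighborhood of $p$. By \eqref{eq:cuspcell}, each point of $O\cap F$ lies in $g\Int K_p$ for some $g\in\G_p\sm S$. Hence $O\cap F\subset N(c)$, and $O$ is the required neighborhood.
\end{proof}

\begin{cor}\label{cor:conical}
If every limit point is conical, then $\G$ acts cocompactly on $\Omega$.
\end{cor}

\begin{proof}
Here $\Pi$ is empty by Theorem~\ref{thm:tukia}.\eqref{it:notconical}, so that $F=\Omega$.
\end{proof}

\section{Structure of the cusps}\label{sec:cusps}

In this section the action is geometrically finite, and $p_1,\dots,p_r$ represent the orbits in $\Pi$. Given a system of cusp regions, let $D_i\subset\Int Q_i$ be sets defining $H_{p_i}$. We put
\[ B_i=Z\sm\Int Q_i. \]
This compact set contains $H_{p_i}\cup\{p_i\}$ and is disjoint from $D_i$.

\subsection{Disjoint cusp regions}

\begin{prop}\label{prop:disjoint}
There is a system of cusp regions whose members are pairwise disjoint. For such a system, the maps $\G_{p_i}\backslash H_{p_i}\to\G\backslash\Omega$ are open embeddings with pairwise disjoint images.
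\end{prop}

\begin{proof}
Start with any system $(H_p)$, and set
\[ S_{ij}=\{\g\in\G \mid \g p_i\in D_j,\ \g^{-1}p_j\in D_i\}. \]
For $\g\in S_{ij}$, the compact set $\g B_i$ does not contain $p_j$. If a sequence in $S_{ij}$ collapses to $(a,b)$, then Lemma~\ref{lem:parabolic}.\eqref{it:orbit} gives $a\in D_j$ and $b\in D_i$. Thus $a\in\Int Q_j$ and $b\notin B_i$. It follows that $\g B_i\subset Q_j$ for all but finitely many $\g\in S_{ij}$. Therefore
\[ Q_j'=Q_j\cup\bigcup_{i=1}^r\ \bigcup_{\g\in S_{ij}}\g B_i \]
is a compact subset of $Z\sm\{p_j\}$. Let $(H'_p)$ be the system defined by the sets $Q'_j$. It satisfies $H'_p\subset H_p$.

Let $p\neq q$ be points of $\Pi$. To check that $H'_p\cap H'_q=\emptyset$, we may translate the pair and assume that $q=p_j$ and $p\in D_j$. Write $p=\g p_i$. Then $\g^{-1}p_j\neq p_i$. After multiplying $\g$ on the right by an element of $\G_{p_i}$, we have $\g\in S_{ij}$. Consequently $H'_p\subset\g B_i\subset Q'_j$, and $Q'_j$ is disjoint from $H'_q$.

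For a disjoint system, $\g H_p\cap H_q\neq\emptyset$ implies $\g p=q$. The second assertion follows, because cusp regions are open and $\Omega\to\G\backslash\Omega$ is an open map.
\end{proof}

\subsection{Compact quotients}

\begin{lem}\label{lem:locfinite}
For any system of cusp regions, a compact set $E\subset\Omega$ meets $H_p$ for only finitely many $p\in\Pi$.
\end{lem}

\begin{proof}
Otherwise, for some $i$, there are pairwise distinct points $\g_np_i\neq p_i$ such that $\g_nB_i$ meets $E$. Multiplying $\g_n$ on the right by elements of $\G_{p_i}$, we arrange that $\g_n^{-1}p_i\in D_i$. Pass to a subsequence collapsing to $(a,b)$. By Lemma~\ref{lem:parabolic}.\eqref{it:orbit}, $b\in D_i$, and so $b\notin B_i$. The sets $\g_nB_i$ then converge to the point $a\in\Lambda$ and eventually miss $E$, a contradiction.
\end{proof}

\begin{cor}\label{cor:criterion}
The quotient $\G\backslash\Omega$ is compact if and only if $\G_p$ acts cocompactly on $Z\sm\{p\}$ for every $p\in\Pi$.
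\end{cor}

\begin{proof}
If the stabilizers act cocompactly, all the cusp regions can be chosen empty, and Theorem~\ref{thm:main} applies.

Conversely, suppose that $\Omega=\G E$ with $E\subset\Omega$ compact. Fix a system of cusp regions and an index $i$. By Lemma~\ref{lem:locfinite}, only finitely many points $\g_1p_i,\dots,\g_kp_i$ of the orbit of $p_i$ have a cusp region meeting $E$. Let $z\in H_{p_i}$, and choose $\g$ with $\g z\in E$. Then $\g\in\g_l\G_{p_i}$ for some $l$, so that $z\in\G_{p_i}\g_l^{-1}E$. Hence
\[ Z\sm\{p_i\}=\G_{p_i}\cdot\big(Q_i\cup\g_1^{-1}E\cup\dots\cup\g_k^{-1}E\big). \qedhere \]
\end{proof}

This completes the proof of Theorem~\ref{thm:intro_cusps}.

\section{Applications}\label{sec:applications}

\subsection{Groups of compact type}
The space $Z^{(3)}$ plays the role of hyperbolic space for a convergence group \cite{Tukia98,Bowditch99}. It is compactified as follows. For each $z\in Z$, identify to one point all the triples in $Z^3$ having at least two entries equal to $z$. This equivalence relation is closed, so the quotient $\widehat Z=Z^{(3)}\sqcup Z$ is compact and metrizable. We say that the action is of \emph{compact type} if $\G$ acts cocompactly on the open subset $Z^{(3)}\sqcup\Omega$ of $\widehat Z$. The next statement is proved in \cite{BTM} for quasiconformal groups.

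\begin{cor}\label{cor:type}
A convergence action is of compact type if and only if all its limit points are conical.
\end{cor}

\begin{proof}
For an open set $O\subset Z$, let $\widehat O\subset\widehat Z$ be the image of the set of triples with at least two entries in $O$. As $O$ runs over the open neighborhoods of a point $z$ in $Z$, the sets $\widehat O$ form a basis of neighborhoods of $z$ in $\widehat Z$.

Let $(\g_n)$ collapse to $(a,b)$ on $Z$, and let $O_a$ and $O_b$ be open neighborhoods of $a$ and $b$. A triple outside $\widehat O_b$ has at least two entries in $Z\sm O_b$. Hence $\g_n(\widehat Z\sm\widehat O_b)\subset\widehat O_a$ for large $n$. So the action on $\widehat Z$ is a convergence action with limit set $\Lambda$, and its domain of discontinuity is $Z^{(3)}\sqcup\Omega$.

If all limit points are conical, apply Corollary~\ref{cor:conical} to $\widehat Z$. Conversely, $\Lambda^{(3)}$ is closed in $Z^{(3)}\sqcup\Omega$. An action of compact type is thus cocompact on $\Lambda^{(3)}$, and Theorem~\ref{thm:bowditch} applies.
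\end{proof}

\subsection{Extension of conjugacies}

\begin{thm}\label{thm:extension}
Let $\G$ act on $Z$ and on $Z'$ as a convergence group, with all limit points conical in both cases. Every continuous equivariant map $f:\Omega\to\Omega'$ extends to a continuous equivariant map $Z\to Z'$ which sends $\Lambda$ homeomorphically onto $\Lambda'$. If $f$ is a homeomorphism, so is the extension.
\end{thm}

\begin{proof}
Theorem~\ref{thm:bowditch} provides an equivariant homeomorphism $\phi:\Lambda\to\Lambda'$, and we extend $f$ by $\phi$. Let $z_n\in\Omega$ converge to $\xi\in\Lambda$. To prove continuity, it is enough to find a subsequence along which $f(z_n)\to\phi(\xi)$.

By Corollary~\ref{cor:conical} we can write $z_n=\g_ne_n$, with $e_n$ in a fixed compact set $E\subset\Omega$. The $\g_n$ take infinitely many values. After extraction, $(\g_n)$ collapses to some $(a,b)$ on $Z$ and to some $(a',b')$ on $Z'$.

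Since $b\notin E$, we have $a=\xi$. Choose $x\in\Lambda$ with $x\neq b$ and $\phi(x)\neq b'$. Passing to the limit in $\g_n\phi(x)=\phi(\g_nx)$ gives $a'=\phi(\xi)$. Finally $f(E)$ is a compact subset of $\Omega'$, and so $f(z_n)=\g_nf(e_n)\to\phi(\xi)$.

If $f$ is a homeomorphism, the extension is a continuous bijection between compact metrizable spaces, hence a homeomorphism.
\end{proof}

\begin{cor}\label{cor:schottky}
Let $\G$ be a torsion-free convergence group of orientation preserving homeomorphisms of $S^3$. Suppose that $\Lambda$ is totally disconnected and consists of conical points. Then $\G$ is topologically conjugate to a classical Schottky group if and only if $\Omega$ is simply connected.
\end{cor}

\begin{proof}
A classical Schottky group $\G'$ of rank $k$ on $S^3$ has conical limit set and a simply connected domain of discontinuity $\Omega'$. The quotient $\G'\backslash\Omega'$ is the connected sum of $k$ copies of $S^1\times S^2$. This gives necessity.

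Suppose that $\Omega$ is simply connected. The group $\G$ is torsion-free and hyperbolic with totally disconnected boundary, so it is free of some finite rank $k$. By Corollary~\ref{cor:conical}, $\G\backslash\Omega$ is a closed orientable $3$-manifold with fundamental group $\G$. By the prime decomposition theorem and the Poincar\'e conjecture, a closed orientable $3$-manifold whose fundamental group is free of rank $k$ is homeomorphic to the connected sum of $k$ copies of $S^1\times S^2$ (see \cite{AFW}). A homeomorphism $\G\backslash\Omega\to\G'\backslash\Omega'$ lifts to a homeomorphism $\Omega\to\Omega'$ which is equivariant for an isomorphism $\G\to\G'$. It extends to $S^3$ by Theorem~\ref{thm:extension}.
\end{proof}

\subsection{Components of the domain of discontinuity}

\begin{cor}\label{cor:components}
Suppose that $Z$ is locally connected and that all limit points are conical. Then $\Omega$ has finitely many orbits of components. The stabilizer $\G_0$ of a component $\Omega_0$ is finitely generated and acts cocompactly on $\Omega_0$. Its limit set is the frontier of $\Omega_0$ in $Z$.
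\end{cor}

\begin{proof}
Write $\Omega=\G E$ with $E\subset\Omega$ compact. The components of $\Omega$ are open and closed in $\Omega$, so $E$ meets only finitely many of them. This proves the first assertion.

Let $\g_1\Omega_0,\dots,\g_k\Omega_0$ be the translates of $\Omega_0$ which meet $E$. The set $E_0=\bigcup_l(\Omega_0\cap\g_l^{-1}E)$ is compact, and $\G_0E_0=\Omega_0$. A group acting properly discontinuously and cocompactly on a connected locally compact space is finitely generated.

The frontier of $\Omega_0$ is $\overline{\Omega_0}\cap\Lambda$. Since $\Omega_0=\G_0E_0$, a point $a\in\Lambda$ lies in $\overline{\Omega_0}$ exactly when some sequence in $\G_0$ collapses to a pair $(a,b)$.
\end{proof}

\subsection{Families of compact sets}
For an Anosov group acting on a flag manifold, or on a compactification of a symmetric space, the attractors and repellers are compact sets rather than points \cite{KLP,KL}. Kapovich and Leeb \cite{KL} deduce cocompactness in such a setting from their theorem on convergence actions. The same reduction, which collapses each of these sets to a point, now applies to arbitrary compact metrizable spaces and allows parabolic points.

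\begin{thm}\label{thm:families}
Let $\G$ act on $\Lambda$ as a minimal geometrically finite convergence group. Let $\G$ also act on a compact metrizable space $Y$, let $T\subset Y$ be closed and invariant, and let $\pi:T\to\Lambda$ be a continuous equivariant surjection. Set $T_\xi=\pi^{-1}(\xi)$, and assume the following.
\begin{itemize}
\item If $(\g_n)$ collapses to $(a,b)$ on $\Lambda$, if $E\subset Y\sm T_b$ is compact, and if $O$ is a neighborhood of $T_a$, then $\g_nE\subset O$ for all large $n$.
\end{itemize}
Then $\G$ acts properly discontinuously on $Y\sm T$. The quotient is compact if and only if $\G_p$ acts cocompactly on $Y\sm T_p$ for every $p\in\Pi$. In particular, it is compact when $\G$ is hyperbolic and $\Lambda=\partial_\infty\G$.
\end{thm}

\begin{proof}
Let $Z$ be obtained from $Y$ by collapsing each $T_\xi$ to a point. The equivalence relation is closed, so $Z$ is compact and metrizable. The image of $T$ is identified with $\Lambda$, and its complement with $Y\sm T$.

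A compact subset of $Z\sm\{b\}$ pulls back to a compact subset of $Y\sm T_b$, and a neighborhood of $a$ pulls back to a neighborhood of $T_a$. By the assumption, a sequence collapsing to $(a,b)$ on $\Lambda$ therefore does so on $Z$. Thus the action on $Z$ is a convergence action with limit set $\Lambda$ and domain of discontinuity $Y\sm T$.

The map $Y\sm T_p\to Z\sm\{p\}$ is a proper $\G_p$-equivariant surjection. Hence $\G_p$ acts cocompactly on one of these spaces if and only if it does on the other. Corollary~\ref{cor:criterion} concludes the proof.
\end{proof}

\end{document}
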